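\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=28mm]{geometry}
\usepackage[linktocpage=true]{hyperref}
\hypersetup{colorlinks,linkcolor=blue,urlcolor=cyan,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\ca}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cd}{\mathcal D}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\och}{\check{\mathcal H}}
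\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eu}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title[Derived Hall algebras of root categories: a short proof]
{Derived Hall algebras of root categories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ca$ be a finitary hereditary abelian category with skew symmetric Euler form. Chen, Lu and Ruan proved that a weighted count of triangles in its root category defines an associative algebra, whose twist is the Drinfeld double of the Hall algebra of $\ca$. We give a short proof of both statements. In a rescaled basis the product is an average over connecting morphisms, and associativity comes from shearing a homotopy cartesian square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

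\subsection{Backgrounds}

By the work of Ringel \cite{Rin90} and Green \cite{Gr95}, the Hall algebra of a quiver contains one half of a quantum group. Xiao \cite{X97} obtained the other half by passing to the Drinfeld double. For a hereditary abelian category $\ca$, one would like this double to be the Hall algebra of a single category, and the natural candidate is the root category $\cR(\ca)=\cd^b(\ca)/[2]$. The derived Hall algebras of To\"en \cite{T06} and Xiao--Xu \cite{XX08} do not serve this purpose. Their structure constants contain an alternating product over all negative extension groups, and this product has no meaning in a $2$-periodic category.

When the Euler form of $\ca$ is skew symmetric, Chen, Lu and Ruan \cite{CLR} solved the problem by giving each triangle a weight which depends on its cohomology sequence. Their result covers nilpotent representations of the Jordan quiver and coherent sheaves on elliptic curves.

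\subsection{Main results}

We reprove the main theorem of \cite{CLR}, with the same hypotheses and the same structure constants. It has two parts. The derived Hall numbers of $\cR(\ca)$ define an associative algebra (Theorem~\ref{thm:assoc}, which is \cite[Theorem 3.8]{CLR}). The twist of this algebra is isomorphic to the Drinfeld double of the Hall algebra of $\ca$ (Theorem~\ref{thm:double}, which is \cite[Theorem 4.4]{CLR}).

We rescale the basis so that the product of $X$ and $Y$ becomes a weighted average of the extensions defined by all $f:X\to Y[1]$. Each bracketing of the product of $X,Y,Z$ is then an average over pairs $f:X\to Y[1]$, $g:Y\to Z[1]$ with $g[1]f=0$, together with a free parameter $t:X\to Z[1]$. The shear $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ of $Z[1]\oplus X$ shows that the two averages agree term by term.

Apart from the basic description of $\cR(\ca)$ as a triangulated category, the proof quotes only two textbook consequences of the octahedral axiom, stated in \S\ref{subsec:squares}.

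\subsection{Comparison with previous works}

The proof in \cite{CLR} rests on a formula for the images of the maps induced by a connecting morphism \cite[Proposition 2.1]{CLR}, which is obtained by a four-step d\'evissage and an appendix. We read off an equivalent formula from a short exact sequence and its dual (Proposition~\ref{prop:image}). Associativity is proved in \cite{CLR} by the method of \cite{XX08}, comparing orbit spaces of triangles stratified by three classes in $K_0(\ca)$. Lemma~\ref{lem:shear} replaces this comparison and the computation with Euler forms that follows it. We count orbits of triangles only to justify the change of basis.

There are three other routes to closely related algebras. Zhang \cite{Zh22,Zh23} builds structure constants from triangles in $\cd^b(\ca)$; the proof of associativity in \cite{Zh23} expands them into multiple sums of Hall numbers and applies Green's formula. Lu and Peng \cite{LP21}, extending Bridgeland \cite{Br13}, localize a quotient of the Hall algebra of $2$-periodic complexes. Gorsky and Haiden \cite{GH24} construct an intrinsic Hall algebra of any odd Calabi--Yau dg category satisfying a finiteness condition, using Calabi--Yau spans. For $1$-Calabi--Yau $\ca$ they identify it with the double by way of \cite{LP21}. To reach the theorem of \cite{CLR}, each route would also need a comparison of structure constants. Our proof uses no Green's formula, localization, dg model or Calabi--Yau property.

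Several ideas below come from earlier work. Summing over connecting morphisms, and proving associativity by means of three-step extensions, is the approach of Kontsevich and Soibelman \cite{KS08}; see also \cite[Proposition 2.7]{Ha19}. They use twisted complexes, and \cite{GH24} mentions a proof of this kind in the Calabi--Yau case without giving it. The closest precursor of Lemma~\ref{lem:shear} is the ``symmetry-II'' of Xiao and Xu \cite[\S4]{XX15}, for homologically finite triangulated categories. The shear adds a matching of individual morphisms that preserves the weights of \cite{CLR}. Proposition~\ref{prop:RP} is a derived Riedtmann--Peng formula \cite[\S3]{XX15}, equivalent to the one in \cite[\S3.3]{CLR}, and its proof shortens the stabilizer count of \cite{XX08}. Section~\ref{sec:double} follows the known strategy of \cite{Br13,LP21,Zh17,CLR}, but sums over morphisms throughout, which removes the computations with Hall numbers.

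\subsection{Organization}

Section~\ref{sec:prel} fixes notation and computes the images. Section~\ref{sec:hall} proves associativity, and Section~\ref{sec:double} treats the Drinfeld double.

\section{Preliminaries}\label{sec:prel}

For a finite set $T$ we write $\Av_{t\in T}=\frac1{|T|}\sum_{t\in T}$. An average over the empty set is $0$.

\subsection{Root categories}

Let $\ca$ be an essentially small hereditary abelian $\mathbb F_q$-linear category with finite $\Hom$ and $\Ext^1$ spaces. The symbols $\Hom$ and $\Ext^1$ always refer to $\ca$, and $\wh A$ is the class of $A$ in $K_0(\ca)$. The Euler form $\eu{A,B}=|\Hom(A,B)|/|\Ext^1(A,B)|$ is bimultiplicative on $K_0(\ca)$. We assume that it is \emph{skew symmetric}, that is, $\eu{\alpha,\beta}\eu{\beta,\alpha}=1$. In particular $\eu{\alpha,\alpha}=1$.

The root category $\cR=\cR(\ca)=\cd^b(\ca)/[2]$ is a Krull--Schmidt triangulated category, and the projection from $\cd^b(\ca)$ is a triangle functor; see \cite{PX97,Ke05} and the references in \cite[\S2.1]{CLR}. We identify $X[2]$ with $X$, and write $(X,Y)$ for the space of morphisms $X\to Y$ in $\cR$. For a morphism $f$, the maps obtained by applying $(W,-)$ and $(-,W)$ are denoted by $(W,f)$ and $(f,W)$.

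Let $X\mapsto X_i$, $f\mapsto f_i$ ($i=0,1$) be the even and odd cohomology functors $\cR\to\ca$. Then $X\cong X_0\oplus X_1[1]$. We put $\wh X=\wh{X_0}-\wh{X_1}$; an object written inside $\eu{-,-}$ stands for its class. For $A,B\in\ca$ we have $(A,B)=\Hom(A,B)$ and $(A,B[1])=\Ext^1(A,B)$, and therefore
\begin{equation}\label{eq:euler}
|(X,Y)|=\eu{X,Y}\,|(X,Y[1])|.
\end{equation}
The composite of two $\Ext^1$ classes is zero. So, for $A\in\ca$, the exact sequences
\begin{equation}\label{eq:uct}
\begin{gathered}
0\longrightarrow\Ext^1(A,X_1)\longrightarrow(A,X)\longrightarrow\Hom(A,X_0)\longrightarrow0,\\
0\longrightarrow\Ext^1(X_1,A)\longrightarrow(X,A)\longrightarrow\Hom(X_0,A)\longrightarrow0
\end{gathered}
\end{equation}
are natural in $X\in\cR$. A triangle
\begin{equation}\label{eq:triangle}
Z\xrightarrow{\ l\ }M\xrightarrow{\ m\ }L\xrightarrow{\ n\ }Z[1]
\end{equation}
has the usual periodic exact sequence
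\[
\cdots\longrightarrow Z_0\xrightarrow{l_0}M_0\xrightarrow{m_0}L_0\xrightarrow{n_0}Z_1\xrightarrow{l_1}M_1\xrightarrow{m_1}L_1\longrightarrow\cdots,
\]
whence $\wh M=\wh L+\wh Z$. (By rotation it suffices to check that $K=\Ker m_0$ lies in $\im l_0$. The composite $K\to M\to L$ belongs to $\Ext^1(K,L_1)$, so it is killed by an epimorphism $K'\to K$. Then $K'\to M$ factors through $l$.)

For a morphism $n$ and objects $X,Y$ of $\cR$, put
\[
E_n=\Cone(n)[-1],\qquad \delta(n)=\wh{\im n_0},\qquad
\gamma(X,Y)=|\Hom(X_0,Y_1)|\,|\Ext^1(X_1,Y_0)|.
\]
Thus $M\cong E_n$ in \eqref{eq:triangle}. If $n\in\Ext^1(A,B)$, then $E_n$ is the middle term of the extension. If $n\in\Hom(A,B)$, then $E_n\cong\Ker n\oplus(\Coker n)[1]$. The number $\gamma(X,Y)$ is written $\{X,Y[1]\}$ in \cite{CLR}. It is multiplicative on direct sums in each variable.

\subsection{Homotopy cartesian squares}\label{subsec:squares}

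A commutative square
\begin{equation}\label{eq:square}
\begin{CD}
E@>{\pi}>>X\\ @V{h}VV @VV{k}V\\ U@>{j}>>V
\end{CD}
\end{equation}
is \emph{homotopy cartesian} if there is a triangle
\begin{equation}\label{eq:MV}
E\xrightarrow{\binom{h}{\pi}}U\oplus X\xrightarrow{(j,\,-k)}V\longrightarrow E[1].
\end{equation}
The following hold in every triangulated category \cite[Lemmas 1.4.3 and 1.4.4]{Ne01}.
\begin{itemize}
\item[(N1)] Let $h:E\to U$ be a morphism, and let
\[
Y\xrightarrow{i}E\xrightarrow{\pi}X\xrightarrow{f}Y[1],\qquad
Y\xrightarrow{hi}U\xrightarrow{j}V\xrightarrow{p}Y[1]
\]
be triangles. Then there is $k:X\to V$ such that $pk=f$ and \eqref{eq:square} is homotopy cartesian.
\item[(N2)] If \eqref{eq:square} is homotopy cartesian, then $\Cone(h)\cong\Cone(k)$.
\end{itemize}

\subsection{A counting proposition}

\begin{proposition}[cf.\ {\cite[Proposition 2.1]{CLR}}]\label{prop:image}
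For a triangle \eqref{eq:triangle}, put $S=L\oplus Z$. Then for all $W\in\cR$,
\[
|\im(W,n[1])|=\frac{\gamma(W,S)}{\gamma(W,M)}\,\eu{W,\delta(n)}^{-1},
\qquad
|\im(n,W)|=\frac{\gamma(S,W)}{\gamma(M,W)}\,\eu{\delta(n),W}.
\]
\end{proposition}

\begin{proof}
Both formulas are multiplicative on direct sums in $W$, so we may take $W=A$ or $W=A[1]$ with $A\in\ca$. Multiplying these two cases of each formula gives
\[
|\im(A,n[1])|\,|\im(A,n)|=\frac{|(A,S[1])|}{|(A,M[1])|},\qquad
|\im(n,A)|\,|\im(n[1],A)|=\frac{|(S,A)|}{|(M,A)|},
\]
and these equalities hold by the long exact sequences for $(A,-)$ and $(-,A)$. Hence one case of each formula suffices.

For the first formula take $W=A$. By \eqref{eq:uct} and the exactness of $(A,M[1])\to(A,L[1])\to(A,Z)$, there is an exact sequence
\[
0\longrightarrow\im\Ext^1(A,n_0)\longrightarrow\im(A,n[1])\longrightarrow\Coker\Hom(A,m_1)\longrightarrow0.
\]
Let $I=\Coker n_0\cong\Ker m_1$. Since $\Ext^1(A,-)$ is right exact and $\Hom(A,-)$ is left exact, the middle term has order
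\[
\frac{|\Ext^1(A,Z_1)|}{|\Ext^1(A,I)|}\cdot\frac{|\Hom(A,L_1)|\,|\Hom(A,I)|}{|\Hom(A,M_1)|}
=\frac{\gamma(A,S)}{\gamma(A,M)}\,\eu{A,\wh I-\wh{Z_1}}.
\]
This is the required value, as $\wh I-\wh{Z_1}=-\delta(n)$.

For the second formula take $W=A[1]$. In the same way, $(M,A)\to(Z,A)\to(L[1],A)$ gives an exact sequence
\[
0\longrightarrow\im\Ext^1(n_0,A)\longrightarrow\im(n[1],A)\longrightarrow\Coker\Hom(l_0,A)\longrightarrow0.
\]
With $J=\Ker n_0\cong\Coker l_0$, the middle term has order
\[
\frac{|\Ext^1(L_0,A)|}{|\Ext^1(J,A)|}\cdot\frac{|\Hom(Z_0,A)|\,|\Hom(J,A)|}{|\Hom(M_0,A)|}
=\frac{\gamma(S,A[1])}{\gamma(M,A[1])}\,\eu{\wh J-\wh{L_0},A},
\]
and $\wh J-\wh{L_0}=-\delta(n)$.
\end{proof}

\section{Derived Hall algebras of root categories}\label{sec:hall}

\subsection{Derived Hall numbers}

Fix $Z,M,L\in\cR$. Let $\cw$ be the set of triples $(l,m,n)$ forming a triangle \eqref{eq:triangle}. The group $\Aut Z\times\Aut M\times\Aut L$ acts on $\cw$, and we put $\cv=\cw/(\Aut Z\times\Aut L)$. Each $n$ is the direct sum of an isomorphism, whose source we call $L'(n)$, and a morphism in the radical of $\cR$. The \emph{derived Hall number} is
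\begin{equation}\label{eq:F}
F_{LZ}^M=\frac1{\gamma(Z,L)}\sum_{[l,m,n]\in\cv}\eu{\delta(n),M}^{-1}\,\frac{|\End L'(n)|}{|\Aut L'(n)|}.
\end{equation}
This is the definition \cite[(3.9)]{CLR}, because $\Coker m_0\cong\im n_0$.

\begin{proposition}\label{prop:RP}
Put $a_X=|\Aut X|/\gamma(X,X)$. Then
\[
F_{LZ}^M=\frac{a_M}{a_La_Z}\cdot\frac{\gamma(L,Z)}{|(L,Z)|}
\sum_{\substack{n:L\to Z[1]\\ E_n\cong M}}\eu{\delta(n),M}.
\]
\end{proposition}

\begin{proof}
For $\phi:U\to V$, let $\rho(\phi)>0$ be the proportion of those $t\in(V,U)$ for which $1+t\phi$ is invertible. One may equally use $1+\phi t$, by Jacobson's identity $(1+\phi t)^{-1}=1-\phi(1+t\phi)^{-1}t$. If $n$ is the direct sum of $1_{L'(n)}$ and a radical morphism, then $1+tn\equiv\left(\begin{smallmatrix}1+t_{11}&0\\t_{21}&1\end{smallmatrix}\right)$ modulo the radical. So the last fraction in \eqref{eq:F} equals $1/\rho(n)$.

For $(l,m,n)\in\cw$, an automorphism of $L$ fixes $m$ if and only if it has the form $1+tn$. This and two similar observations give the following stabilizers.
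\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{stabilizer}&\text{invertible elements of the form}&\text{order}\\\hline
\text{of $m$ in }\Aut L&1+tn,\quad t\in(Z[1],L)&\rho(n)\,|\im(n,L)|\\
\text{of $m$ in }\Aut M&1+lt,\quad t\in(M,Z)&\rho(l)\,|\im(M,l)|\\
\text{of $n$ in }\Aut Z&1+tl,\quad t\in(M,Z)&\rho(l)\,|\im(l,Z)|
\end{array}
\]
Let $\tau\subset\cw$ be the orbit of $(l,m,n)$ under $\Aut Z\times\Aut M\times\Aut L$. The orders above are constant on $\tau$. Let $\tau_2$ and $\tau_3$ be the sets of second and third morphisms of the triangles in $\tau$. One morphism determines a triangle up to an automorphism of the opposite vertex, so $\tau/\Aut Z=\tau_2$ and $\tau/\Aut M=\tau_3$. Hence the image of $\tau$ in $\cv$ is $\cv_\tau=\tau_2/\Aut L$, and $\tau_2/\Aut M=\tau_3/\Aut Z$. Counting these orbits, and cancelling $\rho(l)$, we get
\[
\frac{|\cv_\tau|}{\rho(n)}=\frac{|\tau_2|\,|\im(n,L)|}{|\Aut L|},\qquad
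\frac{|\tau_2|\,|\im(M,l)|}{|\Aut M|}=\frac{|\tau_3|\,|\im(l,Z)|}{|\Aut Z|}.
\]
The long exact sequences for $(M,-)$ and $(-,Z)$ give
\[
|\im(M,l)|=\frac{|(M,Z)|}{|\im(M,n[1])|},\qquad
|\im(l,Z)|=\frac{|(M,Z)|\,|\im(n,Z)|}{|(L,Z)|}.
\]
We eliminate $|\tau_2|$ and apply Proposition~\ref{prop:image}, with $S=L\oplus Z$:
\begin{align*}
\frac{|\cv_\tau|}{\rho(n)}
&=\frac{|\tau_3|\,|\Aut M|}{|\Aut L|\,|\Aut Z|}\cdot\frac{|\im(n,S)|\,|\im(M,n[1])|}{|(L,Z)|}\\
&=\frac{|\tau_3|\,|\Aut M|}{|\Aut L|\,|\Aut Z|}\cdot\frac{\gamma(S,S)\,\eu{\delta(n),M}^2}{\gamma(M,M)\,|(L,Z)|}.
\end{align*}
Now expand $\gamma(S,S)=\gamma(L,L)\gamma(Z,Z)\gamma(L,Z)\gamma(Z,L)$ and sum over $\tau$ in \eqref{eq:F}. The sets $\tau_3$ partition $\{n\mid E_n\cong M\}$, so the formula follows.
\end{proof}

\subsection{Derived Hall algebras}

Let $\och(\cR)$ be the $\Q$-space with a basis $u_X$ indexed by the isomorphism classes in $\cR$, and with the product $u_L\cdot u_Z=\sum_M F_{LZ}^M\,u_M$. We use the basis $[X]=a_Xu_X$. By Proposition~\ref{prop:RP} and \eqref{eq:euler},
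\begin{equation}\label{eq:product}
[X]\cdot[Y]=\frac{\gamma(X,Y)}{\eu{X,Y}}\ \Av_{f:X\to Y[1]}\ \eu{\delta(f),\wh X+\wh Y}\,[E_f].
\end{equation}

Fix $X,Y,Z\in\cR$. For every $f:X\to Y[1]$ and every $g:Y\to Z[1]$ choose triangles
\[
Y\xrightarrow{i}E_f\xrightarrow{\pi}X\xrightarrow{f}Y[1],\qquad
Y\xrightarrow{g}Z[1]\xrightarrow{j}E_g[1]\xrightarrow{p}Y[1],
\]
and put
\[
P(f,g)=\{h:E_f\to Z[1]\mid hi=g\},\qquad Q(f,g)=\{k:X\to E_g[1]\mid pk=f\}.
\]
Each of these two sets is nonempty exactly when $g[1]f=0$.

\begin{lemma}\label{lem:shear}
If $g[1]f=0$, there are surjective affine maps
\[
(X,Z[1])\longrightarrow P(f,g),\quad t\mapsto h^t,\qquad\quad
(X,Z[1])\longrightarrow Q(f,g),\quad t\mapsto k^t,
\]
such that $E_{h^t}\cong E_{k^t}$ and $\delta(f)+\delta(h^t)=\delta(g)+\delta(k^t)$ for every $t$.
\end{lemma}

\begin{proof}
Choose $h\in P(f,g)$. By (N1) there are $k\in Q(f,g)$ and a triangle
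\[
E_f\xrightarrow{\binom h\pi}Z[1]\oplus X\xrightarrow{(j,\,-k)}E_g[1]\longrightarrow E_f[1].
\]
Put $h^t=h+t\pi$ and $k^t=k+jt$. By the long exact sequences, these run through all of $P(f,g)$ and $Q(f,g)$. The automorphism $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ of $Z[1]\oplus X$ transforms the displayed triangle into the one with $h^t,k^t$ in place of $h,k$. So it suffices to deduce the two assertions for $h,k$ from the displayed triangle.

The first assertion is (N2). For the second, consider
\[
N=\im\tbinom{h_0}{\pi_0}=\Ker(j_0,-k_0)\subset Z_1\oplus X_0.
\]
The projection $N\to X_0$ has kernel $\Ker j_0=\im g_0$ and image $\im\pi_0=\Ker f_0$. The projection $N\to Z_1$ has kernel $\Ker k_0$ and image $\im h_0$. Therefore
\[
\delta(g)+\wh{X_0}-\delta(f)=\wh N=\wh{X_0}-\delta(k)+\delta(h).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:assoc}
The algebra $\och(\cR)$ is associative, with unit $u_0$.
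\end{theorem}

\begin{proof}
By \eqref{eq:product}, $u_0=[0]$ is a unit. Put
\[
\mu=\wh X+\wh Y+\wh Z,\qquad
c=\frac{\gamma(X,Y)\,\gamma(X,Z)\,\gamma(Y,Z)}{\eu{X,Y}\eu{X,Z}\eu{Y,Z}}.
\]
Below, $f$ runs through $(X,Y[1])$ and $g$ runs through $(Y,Z[1])$.

For fixed $f$, the linear map $h\mapsto hi$ has fibres $P(f,g)$. Its image $\{g\mid g[1]f=0\}$ has index $|\im(f,Z)|$ in $(Y,Z[1])$. Together with Proposition~\ref{prop:image}, this gives
\[
\Av_{h:E_f\to Z[1]}=|\im(f,Z)|\,\Av_{g}\ \Av_{h\in P(f,g)}
=\frac{\gamma(X\oplus Y,Z)}{\gamma(E_f,Z)}\,\eu{\delta(f),Z}\,\Av_{g}\ \Av_{h\in P(f,g)}.
\]
When we apply \eqref{eq:product} twice, the factor $\gamma(E_f,Z)$ cancels, and we obtain
\begin{equation}\label{eq:left}
([X]\cdot[Y])\cdot[Z]=c\,\Av_{f,g}\ \Av_{h\in P(f,g)}\eu{\delta(f)+\delta(h),\mu}\,[E_h].
\end{equation}

For fixed $g$, the linear map $k\mapsto pk$ has fibres $Q(f,g)$, and its image has index $|\im(X,g[1])|$ in $(X,Y[1])$. By Proposition~\ref{prop:image} and skew symmetry,
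\[
\Av_{k:X\to E_g[1]}=|\im(X,g[1])|\,\Av_{f}\ \Av_{k\in Q(f,g)}
=\frac{\gamma(X,Y\oplus Z)}{\gamma(X,E_g)}\,\eu{\delta(g),X}\,\Av_{f}\ \Av_{k\in Q(f,g)}.
\]
Hence
\begin{equation}\label{eq:right}
[X]\cdot([Y]\cdot[Z])=c\,\Av_{f,g}\ \Av_{k\in Q(f,g)}\eu{\delta(g)+\delta(k),\mu}\,[E_k].
\end{equation}

If $g[1]f\ne0$, the inner averages in \eqref{eq:left} and \eqref{eq:right} are both zero. Otherwise Lemma~\ref{lem:shear} turns both into averages over $t\in(X,Z[1])$, since the fibres of a surjective affine map have equal size. By the same lemma, their terms agree for every $t$.
\end{proof}

\subsection{Twisted derived Hall algebras}

Let $\mathbf v=\sqrt q$. The algebra $\och(\cR)$ is graded by $K_0(\ca)$, so
\[
[X]*[Y]=\eu{X,Y}^{1/2}\,[X]\cdot[Y]
\]
is an associative product on $\och(\cR)\otimes\Q(\mathbf v)$. The resulting algebra is the \emph{twisted derived Hall algebra} $\tH(\cR)$. In \cite[\S3.3]{CLR} it is written in the basis $\eu{X_0,X_1}^2[X]$, which agrees with ours for $X$ in $\ca$ or in $\ca[1]$.

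\section{Drinfeld double of Hall algebras}\label{sec:double}

In this section $A,B$ denote objects of $\ca$, and $\nu=\wh A-\wh B$.

\subsection{Hall algebras}

The twisted Hall algebra $\tH(\ca)$ has a $\Q(\mathbf v)$-basis $[A]$ indexed by the isomorphism classes in $\ca$. Its product, coproduct and pairing are
\begin{gather*}
[A]*[B]=\frac{\eu{A,B}^{1/2}}{|\Hom(A,B)|}\sum_{\xi\in\Ext^1(A,B)}[E_\xi],\qquad
\Delta[A]=\sum_{A'\subset A}\eu{A/A',A'}^{1/2}\,[A/A']\otimes[A'],\\
\varphi([A],[B])=|\{\text{isomorphisms }A\to B\}|.
\end{gather*}
The sum defining $\Delta$ is formal and may be infinite. We write $\Delta a=\sum a_{(1)}\otimes a_{(2)}$.

\subsection{Drinfeld double}

Put $a^+=a\otimes1$ and $a^-=1\otimes a$. The \emph{Drinfeld double} $\cd\tH(\ca)$ is the space $\tH(\ca)\otimes\tH(\ca)$ with the associative product determined by the following conditions (see \cite{X97,LP21} and Remark~\ref{rem:completion}).
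\begin{itemize}
\item[(D1)] The maps $a\mapsto a^+$ and $a\mapsto a^-$ are algebra homomorphisms.
\item[(D2)] $a^+b^-=a\otimes b$.
\item[(D3)] $\sum\varphi(a_{(2)},b_{(1)})\,a_{(1)}^+b_{(2)}^-=\sum\varphi(a_{(1)},b_{(2)})\,b_{(1)}^-a_{(2)}^+$.
\end{itemize}

Take $a=[A]$ and $b=[B]$ in (D3). The left side is a sum over subobjects $A'\subset A$, $B'\subset B$ and isomorphisms $B/B'\to A'$, that is, over morphisms $f:B\to A$. The term of $f$ has coefficient
\[
\eu{\wh A-\delta(f),\delta(f)}^{1/2}\eu{\delta(f),\wh B-\delta(f)}^{1/2}=\eu{\delta(f),\nu}^{-1/2}.
\]
The right side is treated by exchanging $A$ and $B$. So (D3) amounts to the following relations between finite sums (cf.\ \cite[\S8]{SV99} and \cite[\S2]{BP26}):
\begin{equation}\label{eq:D3}
\sum_{f:B\to A}\eu{\delta(f),\nu}^{-1/2}[\Coker f]^+[\Ker f]^-
=\sum_{g:A\to B}\eu{\delta(g),\nu}^{1/2}[\Coker g]^-[\Ker g]^+.
\end{equation}

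\subsection{Realization of the Drinfeld double}

Put $w(A,B)=\eu{A,B}^{1/2}[A\oplus B[1]]$. These elements form a basis of $\tH(\cR)$.

\begin{lemma}\label{lem:products}
The maps $[A]\mapsto[A]$ and $[A]\mapsto[A[1]]$ are algebra homomorphisms $\tH(\ca)\to\tH(\cR)$. Moreover,
\begin{align}
[A]*[B[1]]&=\sum_{g:A\to B}\eu{\delta(g),\nu}^{1/2}\,w(\Ker g,\Coker g),\label{eq:pm}\\
[B[1]]*[A]&=\sum_{f:B\to A}\eu{\delta(f),\nu}^{-1/2}\,w(\Coker f,\Ker f).\label{eq:mp}
\end{align}
\end{lemma}

\begin{proof}
If $X,Y$ both lie in $\ca$, or both in $\ca[1]$, then $\gamma(X,Y)=1$ and $\delta$ vanishes on $(X,Y[1])$. So \eqref{eq:product} gives the first assertion. In the mixed cases it gives
\begin{align*}
[A]*[B[1]]&=\eu{A,B}^{1/2}\sum_{g:A\to B}\eu{\delta(g),\nu}\,[\Ker g\oplus(\Coker g)[1]],\\
[B[1]]*[A]&=\eu{A,B}^{1/2}\sum_{f:B\to A}[\Coker f\oplus(\Ker f)[1]].
\end{align*}
In the second line the connecting morphism is $f[1]$, and $\delta(f[1])=0$. It remains to use $\eu{\wh A-\delta,\wh B-\delta}=\eu{A,B}\eu{\delta,\nu}$ for $\delta=\delta(g)$ and $\delta=\delta(f)$.
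\end{proof}

The next lemma uses a standard induction; cf.\ \cite{GP97} and \cite[Lemma 4.2]{CLR}.

\begin{lemma}\label{lem:basis}
The elements $[A]*[B[1]]$ form a basis of $\tH(\cR)$.
\end{lemma}

\begin{proof}
Suppose that $n\ne0$ in \eqref{eq:triangle}, and let $S=L\oplus Z$. The long exact sequences give $|(M,M)|\le|(M,S)|<|(S,S)|$; the second inequality is strict because the inclusion $Z\to S$ does not factor through $l$. Thus $d(A,B)=\dim\End(A\oplus B[1])$ satisfies
\begin{equation}\label{eq:drop}
d(\Ker g,\Coker g)<d(A,B)\qquad\text{for every nonzero }g:A\to B.
\end{equation}
By \eqref{eq:pm}, $[A]*[B[1]]$ equals $w(A,B)$ plus a finite combination of basis elements with smaller $d$. Since $d$ takes values in $\mathbb N$, this unitriangular substitution is invertible.
\end{proof}

\begin{theorem}\label{thm:double}
There is an isomorphism of algebras
\[
\Psi:\cd\tH(\ca)\longrightarrow\tH(\cR),\qquad[A]\otimes[B]\longmapsto[A]*[B[1]].
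\]
\end{theorem}

\begin{proof}
The linear map $\Psi$ is bijective by Lemma~\ref{lem:basis}. We use it to transport the associative product $*$ to $\tH(\ca)\otimes\tH(\ca)$. Then (D2) holds by definition and (D1) holds by Lemma~\ref{lem:products}, so only \eqref{eq:D3} remains.

For $f:B\to A$, a morphism $\Coker f\to\Ker f$ is the same as a morphism $g:A\to B$ with $gf=0$ and $fg=0$. Also $\wh{\Coker f}-\wh{\Ker f}=\nu$. By \eqref{eq:pm}, $\Psi$ therefore sends the left side of \eqref{eq:D3} to
\[
\sum_{\substack{f:B\to A,\ g:A\to B\\ gf=0,\ fg=0}}\eu{\delta(g)-\delta(f),\nu}^{1/2}\;w(\Ker g/\im f,\ \Ker f/\im g).
\]
The same pairs $(f,g)$ are obtained by choosing first $g$ and then a morphism $\Coker g\to\Ker g$. By \eqref{eq:mp}, $\Psi$ sends the right side of \eqref{eq:D3} to the same sum.
\end{proof}

\begin{remark}\label{rem:completion}
The proof does not assume that the double exists: it constructs an associative product satisfying (D1)--(D3). Uniqueness follows as well. The term $g=0$ in \eqref{eq:D3} is $[B]^-[A]^+$, so \eqref{eq:drop} and induction express it as a definite finite combination of elements $a^+b^-$. With (D1) and (D2), this determines all products.

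In particular no completion is needed, even when $\Delta$ is an infinite sum. In that case \cite{CLR} completes the two algebras with respect to the bases $[A]\otimes[B]$ and $[A]*[B[1]]$. Since $\Psi$ matches these bases and their structure constants, it identifies the completions too.
\end{remark}

\end{document}
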